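# Global, mesh-independent convergence of the $H^1$ Sobolev gradient method to the Gross–Pitaevskii ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified $H^1$ Sobolev gradient method of Chen, Lu, Lu and Zhang is known to converge globally to some critical point of the Gross–Pitaevskii energy, and locally to the ground state. We prove that it converges to the ground state from every nonnegative initial vector, with step sizes up to $1$, once the shift in the metric exceeds an explicit threshold. For monotone discretizations we give two explicit error bounds that hold from the first step: an exponential bound, and an $O(1/n)$ bound independent of the spectral gap. For spectral elements of any order we prove global exponential convergence with mesh-independent constants. A counterexample shows that a condition on the shift is necessary.

## 1. Introduction

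### 1.1 The scheme

Let $\beta>0$ and $0\le V\le V_{\max}$. All functions are real. We treat two settings together.

* *Continuous.* The space is $H^1_0(\Omega)$, where $\Omega\subset\mathbb R^d$, $d\le3$, is a bounded connected Lipschitz domain. Here $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing and $L=-\Delta$.
* *Discrete.* The space is $\mathbb R^N$, $N\ge2$, with $\langle u,v\rangle=u^\top\mathbb Mv$ and $L=\mathbb M^{-1}\mathbb S$. The mass matrix $\mathbb M$ is positive diagonal, and the stiffness matrix $\mathbb S$ is symmetric positive definite. Products and inequalities of vectors are entrywise.

A discretization is *monotone* if $\mathbb S$ is irreducible, with nonpositive off-diagonal entries and nonnegative row sums. Examples are second-order finite differences and lumped $P^1$ elements under the usual angle condition [1, §3].

Put $\|u\|^2=\langle u,u\rangle$, $\mathcal M=\{\|u\|=1\}$, $T(u)=\langle Lu,u\rangle$, and
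$$E(u)=\tfrac12T(u)+\tfrac12\langle Vu,u\rangle+\tfrac\beta4\|u^2\|^2,\qquad A_u=L+V+\beta u^2 .$$
For a shift $\alpha>0$, let $\langle u,v\rangle_X=\langle(L+\alpha)u,v\rangle$ and $G=(L+\alpha)^{-1}$. The scheme of [1] is
$$u^{n+1}=\frac{u^n-\tau_ng(u^n)}{\|u^n-\tau_ng(u^n)\|},\qquad g(u)=G\big(A_uu-\gamma(u)u\big),\qquad \gamma(u)=\frac{\langle Gu,A_uu\rangle}{\langle Gu,u\rangle}.\tag{1.1}$$
We write $t_n=\tau_0+\dots+\tau_{n-1}$. The vector $g=g(u)$ is the $X$-orthogonal projection of $GA_uu$ onto $\{v:\langle u,v\rangle=0\}$. Hence, on $\mathcal M$,
$$\langle g,u\rangle=0,\qquad\langle A_uu,g\rangle=\|g\|_X^2,\qquad\|u-\tau g\|^2=1+\tau^2\|g\|^2.\tag{1.2}$$

In the continuous and monotone settings we use two standard facts; see [1, 4, 5, 6, 9].

**(MP)** $G$ has a symmetric, strictly positive kernel, and $\alpha G1\le1$.

**(GS)** The minimizer $u^*$ of $E$ on $\mathcal M$ is unique up to sign and can be taken strictly positive. It is the only nonnegative critical point. It is an eigenfunction of $A_{u^*}$ for the lowest eigenvalue $\lambda_0$, and the second eigenvalue satisfies $\lambda_1>\lambda_0$.

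### 1.2 Best previous results

Chen, Lu, Lu and Zhang [1] prove that, for sufficiently small steps, the energy decreases and every limit point of (1.1) is critical. Assuming a discrete eigengap, they prove local exponential convergence to the ground state. They show that the gap is uniform in the mesh size $h$ for lumped $P^1$ elements. The space-continuous analysis is in [2].

Zheng and Zhang [3] prove that the whole sequence converges to a critical point, and obtain sharp local rates; see also Feng and Tang [8]. Chu and Zhang [10] prove a uniform gap for exactly integrated $P^1$ elements. For (1.1), global convergence has remained known only to a critical point; see the comparison in [4, §1].

Global convergence to the ground state is known for other methods:

* the $a_u$-flow (Henning and Peterseim [5], and Hauck, Liang and Peterseim [6] on monotone meshes);
* the damped $J$-method [7];
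* the gradient flow with discrete normalization (Feng, Tang and Wang; see [4, §1.2]);
* a Davis–Yin splitting on monotone meshes (Li, Zheng and Zhang [4]).

The first three invert an operator that changes at every step. The last inverts only a shifted Laplacian, as (1.1) does, but its proved step-size threshold is of order $h$. To my knowledge, the rates proved for all these iterations are local, and none of the global results covers high-order elements.

### 1.3 New results

Define
$$\mathcal A_\Lambda=\{u\in\mathcal M:\ u\ge0,\ \ \beta u^2\le\Lambda,\ \ V_{\max}+4E(u)\le\Lambda\},\qquad \eta=\frac{\lambda_1-\lambda_0}{\alpha+\lambda_1}\in(0,1).$$
Every bounded nonnegative $u^0\in\mathcal M$ lies in $\mathcal A_\Lambda$ for
$$\Lambda=\max\{\beta\|u^0\|_\infty^2,\ V_{\max}+4E(u^0)\}.$$
This number stays bounded as $h\to0$ for normalized interpolants of a fixed nonzero, nonnegative Lipschitz function vanishing on $\partial\Omega$.

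**Theorem 1 (explicit global rates).** *Consider the continuous setting or any monotone discretization. Let $u^0\in\mathcal A_\Lambda$, $\alpha\ge4\Lambda$ and $0<\tau_n\le1$.*

*(a) The iterates stay in $\mathcal A_\Lambda$ and their energy is nonincreasing. If $t_n\to\infty$, then $\|u^n-u^*\|_X\to0$.*

*(b) Let $\mathcal K=\big\langle (u^*)^2,\log\big((u^*)^2/(u^0)^2\big)\big\rangle$ be the relative entropy of the two densities. For all $n\ge1$,*
$$\tfrac12\|u^n-u^*\|_X^2+2\big(E(u^n)-E(u^*)\big)\le\alpha\exp\Big(\mathcal K-\frac{\eta\,t_n}{12}\Big),\tag{1.3}$$
$$E(u^n)-E(u^*)\le\frac{\alpha(1+\mathcal K)}{t_n}.\tag{1.4}$$

No mesh size, shape-regularity constant or Sobolev constant appears, and (1.4) does not involve the gap. In the linear case $V=\beta=0$ with $\tau_n=1$, the scheme is shifted inverse iteration, whose convergence factor is exactly $1-\eta$. So (1.3) recovers the order of that rate globally.

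Since $\beta(u^*)^2\le\Lambda$ by Lemma 4 below, the entropy is bounded in terms of the data:
$$\mathcal K\le\frac\Lambda\beta\Big\langle1,\log\frac{\Lambda}{\beta(u^0)^2}\Big\rangle.$$
On finite difference grids this is uniform in $h$ whenever $u^0\ge c\,\mathrm{dist}(\cdot,\partial\Omega)^p$ for fixed $c,p>0$. If a discrete $u^0$ has zero entries, then $u^1>0$, and (b) applies starting from $u^1$.

For higher order, let $\Omega$ be a polytope and $V\in C(\overline\Omega)$. An *admissible family* consists of conforming Lagrange spaces $X_h\subset H^1_0(\Omega)$ of fixed type $P^k$ or $Q^k$ on shape-regular affine meshes. All integrals are computed by the interpolatory quadrature at the Lagrange nodes, whose weights are assumed positive. This includes the Gauss–Lobatto $Q^k$ elements of [1] for every $k$, and lumped $P^1$ elements with no angle condition. We identify functions in $X_h$ with their nodal vectors and mark discrete objects with $h$.

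**Theorem 2 (arbitrary order).** *Fix an admissible family. Let $u^*,\lambda_0,\lambda_1,\eta$ refer to the continuous problem.*

*(a) For small $h$, the discrete minimizer $u_h^*$ is unique up to sign and is the lowest eigenvector of $A_{u_h^*}$. With the appropriate sign, $u^*_h\to u^*$ in $H^1$. Moreover,*
$$\liminf_{h\to0}(\lambda_{1,h}-\lambda_{0,h})\ge\lambda_1-\lambda_0>0 .$$

*(b) Let $\Lambda\ge V_{\max}+4E(u^*)$, $\alpha\ge4\Lambda$ and $\tau_{\min}\in(0,1]$. There are $C,h_0>0$ such that, for all $h\le h_0$, all $u_h^0\in\mathcal A_{\Lambda,h}$ and all steps $\tau_n\in[\tau_{\min},1]$,*
$$\|u_h^n-u_h^*\|_X\le Ce^{-\eta t_n}\qquad(n\ge0).$$

Part (a) does not involve $\alpha$. It verifies the eigengap assumption of [1] on fine meshes for every order.

**Theorem 3 (a condition on the shift is necessary).** *Let $\Omega=(-1,1)$, and let $\alpha,\beta>0$ be arbitrary. There are a potential $0\le V\in C^1(\overline\Omega)$, a Lipschitz function $u^0\in\mathcal M$ that is positive in $\Omega$, and constants $c,\tau_*>0$ with the following property. For every constant step $\tau\in(0,\tau_*]$,*
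$$u^n(-\tfrac12)\le-c\quad\text{and}\quad u^n(\tfrac12)\ge c\qquad\text{for all large }n.$$
*In particular, the iterates do not converge to $\pm u^*$. The same inequalities hold in every admissible family for $h\le h_0(\tau)$, starting from the normalized interpolant of $u^0$.*

Thus the constant $4$ in $\alpha\ge4\Lambda$ cannot be made arbitrarily small. I do not claim that $4$ is optimal, and the threshold exceeds the hand-tuned shifts in the experiments of [1]. The constants $C,h_0$ in Theorem 2 are not explicit.

**Origin of the ideas.** Positivity as a selection mechanism is from [5]. Using a large shift to obtain a maximum principle is familiar from stabilized Allen–Cahn schemes [11]. Relative entropy is a classical Lyapunov function for multiplicative algorithms [12]. Lemma 8 is inspired by the equivalence of the Poincaré and $0$-log-Sobolev inequalities [13]. The proof of Theorem 2(a) follows the compactness strategy of [1].

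## 2. An invariant set

Put $q(u)=\alpha+\gamma(u)-V-\beta u^2$. For $u\in\mathcal M$, (1.1) gives $g=u-G(qu)$. Therefore
$$\tilde u:=u-\tau g=(1-\tau)u+\tau G(qu),\qquad \alpha+\gamma=\frac{1+\langle Gu,Vu+\beta u^3\rangle}{\langle Gu,u\rangle}.\tag{2.1}$$
We write $u^+=\tilde u/\|\tilde u\|$ for the next iterate.

Let $q^*=q(u^*)=\alpha+\lambda_0-V-\beta(u^*)^2$ and $Q(v)=\langle(A_{u^*}-\lambda_0)v,v\rangle\ge0$. Adding a multiple of $u^*$ to $v$ does not change $Q(v)$. Direct expansion gives, for $u\in\mathcal M$,
$$\epsilon(u):=E(u)-E(u^*)=\tfrac12Q(u)+\tfrac14W(u),\qquad W(u):=\beta\|u^2-(u^*)^2\|^2.\tag{2.2}$$

We have $\|v\|_X^2=Q(v)+\langle q^*v,v\rangle$ and $q^*\le\alpha+\lambda_0$. If $\langle v,u^*\rangle=0$, then also $Q(v)\ge(\lambda_1-\lambda_0)\|v\|^2$. Hence
$$Q(v)\ge\eta\|v\|_X^2\qquad\text{whenever }\langle v,u^*\rangle=0.\tag{2.3}$$
Formulas (2.2) and (2.3) use only that $u^*$ is an eigenvector for the simple lowest eigenvalue of $A_{u^*}$.

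If $0\le u\in\mathcal M$, then $c=\langle u,u^*\rangle\in[0,1]$, so
$$\|u-u^*\|^2=2(1-c)\le2(1-c^2)\le \frac{2Q(u)}{\lambda_1-\lambda_0}.$$
Consequently
$$\|u-u^*\|_X^2=Q(u)+B,\qquad B:=\langle q^*,(u-u^*)^2\rangle\le4\epsilon(u)\,(\eta^{-1}-1).\tag{2.4}$$

For the rest of Sections 2 and 3, the hypotheses of Theorem 1 are in force.

**Lemma 4.** *We have $u^*\in\mathcal A_\Lambda$. If $u\in\mathcal A_\Lambda$ and $0<\tau\le1$, then*
$$0\le\gamma\le\Lambda,\qquad\tfrac12\alpha\le q\le\tfrac54\alpha,\qquad u^+\in\mathcal A_\Lambda,\qquad E(u^+)\le E(u)-\tfrac\tau2\|g\|_X^2 .$$

*Proof.* Test the equation for $u^*$ with $v=(u^*-\sqrt{\lambda_0/\beta})_+$. In both settings $\langle Lu^*,v\rangle\ge0$, so $\langle(\beta(u^*)^2-\lambda_0)u^*,v\rangle\le0$. Thus $\beta(u^*)^2\le\lambda_0\le4E(u^*)\le4E(u^0)$, and $u^*\in\mathcal A_\Lambda$.

Let $s=\langle Gu,u\rangle$, $T=T(u)$ and $I=\beta\|u^2\|^2$. We have $s\le1/\alpha$, and Cauchy–Schwarz gives $1\le s\|u\|_X^2=s(\alpha+T)$. By (2.1),
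$$\gamma=\Big(\frac1s-\alpha\Big)+\frac{\langle Gu,Vu\rangle}s+\frac{\beta\langle Gu,u^3\rangle}s .$$
The first term lies in $[0,T]$. Since $Gu\ge0$, the second lies in $[0,V_{\max}]$ and the third is nonnegative. By (MP) and $xy^3\le\frac14x^4+\frac34y^4$, we have $\alpha\langle Gu,u^3\rangle\le\|u^2\|^2$. As $I\le4E(u)\le\alpha$, the third term is at most $I(\alpha+T)/\alpha\le I+T$. Hence
$$0\le\gamma\le V_{\max}+2T+I\le V_{\max}+4E(u)\le\Lambda .$$
It follows that $\alpha-2\Lambda\le q\le\alpha+\Lambda$.

Let $U=\sqrt{\Lambda/\beta}$. The function $x\mapsto(\alpha+\Lambda-\beta x^2)x$ increases on $[0,U]$, so $0\le qu\le\alpha U$. By (MP) and (2.1), $0\le\tilde u\le U$. Since $\|\tilde u\|\ge1$, we get $0\le u^+\le U$ and $E(u^+)\le E(\tilde u)$.

Finally, $V+3\beta x^2\le4\Lambda\le\alpha$ for $x\in[0,U]$. Taylor's formula and (1.2) give
$$E(\tilde u)\le E(u)-\tau\|g\|_X^2+\tfrac{\tau^2}2\|g\|_X^2 .\qquad\square$$

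**Proof of Theorem 1(a).** Lemma 4 gives invariance, energy decay and $\sum_n\tau_n\|g(u^n)\|_X^2<\infty$. If $t_n\to\infty$, then $g(u^n)\to0$ along a subsequence.

The iterates are bounded in $X$ and in $L^\infty$. Along a further subsequence, $\gamma(u^n)$ converges, and $u^n$ and $q(u^n)u^n$ converge in $L^2$. Then $u^n=g(u^n)+G(q(u^n)u^n)$ converges in $X$ to a nonnegative critical point, which is $u^*$ by (GS). Since the energy is monotone, $\epsilon(u^n)\to0$ along the whole sequence. Now apply (2.4). $\square$

## 3. The entropy argument

### 3.1 A Markov operator

Define a measure $\nu$ and an operator $P$ by the ground state transform:
$$\int\psi\,d\nu=\langle q^*(u^*)^2,\psi\rangle,\qquad P\psi=\frac{G(q^*u^*\psi)}{u^*}.$$
Since $(L+\alpha)u^*=q^*u^*$, the total mass of $\nu$ is
$$b=\|u^*\|_X^2=\alpha+T(u^*)\in[\alpha,\tfrac98\alpha].$$
The same equation gives $P1=1$. By (MP), $P$ is given by a Markov kernel $P(x,dy)$. The measure $\mu(dx,dy)=\nu(dx)P(x,dy)$ is symmetric, and both its marginals equal $\nu$.

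**Lemma 5.** *For $z\in L^2(\nu)$ with mean $\bar z=b^{-1}\int z\,d\nu$,*
$$\int\big(z^2-(Pz)^2\big)\,d\nu\ge\eta\int(z-\bar z)^2\,d\nu .$$

*Proof.* We have $\int\psi_1P\psi_2\,d\nu=\langle q^*u^*\psi_1,G(q^*u^*\psi_2)\rangle$. So $P$ is compact, self-adjoint and nonnegative on $L^2(\nu)$.

Let $\psi$ be a mean-zero eigenfunction with eigenvalue $\theta>0$, and put $v=u^*\psi$. Then $q^*v=\theta(L+\alpha)v$ and $\langle v,u^*\rangle_X=0$. With $v'=v-\langle v,u^*\rangle u^*$, (2.3) gives
$$(1-\theta)\|v\|_X^2=Q(v)=Q(v')\ge\eta\|v'\|_X^2\ge\eta\|v\|_X^2 .$$
Thus $P$ has norm at most $1-\eta$ on mean-zero functions. The claim follows from $1-(1-\eta)^2\ge\eta$. $\square$

### 3.2 The Lyapunov function

Let $\varphi(x)=x-1-\log x\ge0$. For $u\in\mathcal A_\Lambda$, put $f=u/u^*$ and
$$\Psi(u)=\int\varphi(f)\,d\nu+\tfrac12\|u-u^*\|_X^2+2\epsilon(u).$$
Since $\int f\,d\nu=\langle u,u^*\rangle_X$, the terms linear in $u$ cancel:
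$$\Psi(u)=-\int\log f\,d\nu+\tfrac12T(u)+2E(u)+\text{const}.\tag{3.1}$$

Assume $\Psi(u)<\infty$, and define
$$r=q/q^*,\qquad p=rf,\qquad R=\int\varphi(r)\,d\nu,\qquad J=\int(\log Pp-\log p)\,d\nu .$$
These integrals are finite. Indeed, $r$ lies between positive constants, $f$ and $\log f$ are $\nu$-integrable, and $P\log p\le\log Pp\le Pp$. Integrating first in $y$ shows that
$$J=\iint\varphi\Big(\frac{p(y)}{Pp(x)}\Big)\,\mu(dx,dy)\ge0.\tag{3.2}$$
Below, $\epsilon,Q,W,g$ are evaluated at $u$.

**Lemma 6.** *Put $D=\epsilon+J+\frac3{16}\|g\|_X^2$. For $0<\tau\le1$,*
$$\Psi(u^+)\le\Psi(u)-\tau D,\qquad R\le3\epsilon+\tfrac14\|g\|_X^2 .$$

*Proof.* Let $\kappa=\langle g,u\rangle_X=\langle Lg,u\rangle$, and let $m=\int(r-1)\,d\nu$. Thus $m$ is the mean of
$$q-q^*=\gamma-\lambda_0-\beta\big(u^2-(u^*)^2\big)$$
under the probability density $(u^*)^2$. By (1.1),
$$\kappa=\langle A_uu,u\rangle-\gamma=Q+\lambda_0-\gamma+\beta\langle u^2-(u^*)^2,u^2\rangle .$$
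Adding $m$ and $\kappa$ gives the key identity
$$m=Q+W-\kappa.\tag{3.3}$$

We have $Q+W\le4\epsilon\le\Lambda$ and $\kappa^2\le T(u)T(g)\le\frac\Lambda2\|g\|_X^2$. Hence
$$m^2\le2\Lambda(Q+W)+\Lambda\|g\|_X^2.$$
The variance of $q-q^*$ under $(u^*)^2$ is at most $\beta^2\langle(u^*)^2,(u^2-(u^*)^2)^2\rangle\le\Lambda W$.

Apply Taylor's formula to $x\mapsto x\log(x/q)-x+q$ at $x=q$. Since $q,q^*\ge\alpha/2$, it gives $q^*\varphi(q/q^*)\le(q-q^*)^2/\alpha$. Therefore
$$R\le\frac{m^2+\Lambda W}\alpha\le\tfrac12Q+\tfrac34W+\tfrac14\|g\|_X^2 .$$
By (2.2), this proves the bound on $R$. Together with (3.3), it also gives
$$\int\log r\,d\nu=m-R\ge\epsilon-\kappa-\tfrac14\|g\|_X^2.\tag{3.4}$$

By (2.1), $\tilde u/u^*=(1-\tau)f+\tau Pp$. Concavity of the logarithm yields
$$\int\log\frac{\tilde u}{u^*}\,d\nu\ge\int\log f\,d\nu+\tau\Big(J+\int\log r\,d\nu\Big).$$
Use (3.4), the bound $0\le\log\|\tilde u\|\le\frac{\tau^2}2\|g\|^2$, and Lemma 4. The three terms of (3.1) satisfy
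$$\begin{aligned}
-\int\log\frac{u^+}{u^*}\,d\nu&\le-\int\log f\,d\nu-\tau(J+\epsilon)+\tau\kappa+\tfrac\tau4\|g\|_X^2+\tfrac{b\tau^2}2\|g\|^2,\\
\tfrac12T(u^+)&\le\tfrac12T(\tilde u)=\tfrac12T(u)-\tau\kappa+\tfrac{\tau^2}2T(g),\\
2E(u^+)&\le2E(u)-\tau\|g\|_X^2 .
\end{aligned}$$
Add these inequalities. The terms $\pm\tau\kappa$ cancel, and $\frac{\tau^2}2(T(g)+b\|g\|^2)\le\frac{9\tau}{16}\|g\|_X^2$. Since $\frac14+\frac9{16}-1=-\frac3{16}$, the lemma follows. $\square$

### 3.3 The dissipation controls the Lyapunov function

**Lemma 7.** *Let $\zeta(x)=\sqrt{\varphi(\min\{x,1\})}$. For all $x,y>0$:*

1. $|\zeta(x)-\zeta(y)|^2\le\varphi(x/y)$;
2. $\zeta(x)^2/(1+\zeta(x)^2)\le(1-x)_+^2$;
3. $\varphi(x)\le\zeta(x)^2+\frac12(x-1)_+^2$.

*Proof.* (1) For $t\ge0$, let $\omega(t)=\varphi(e^{-t})=t^2\int_0^1(1-s)e^{-st}\,ds$. The function $\sqrt\omega$ increases and $\sqrt{\omega(t)}/t$ decreases, so $\sqrt\omega$ is subadditive. Since $\zeta(x)^2=\omega((-\log x)_+)$,
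$$|\zeta(x)-\zeta(y)|^2\le\omega(|\log(x/y)|)\le\varphi(x/y).$$
The last step uses $\varphi(e^{-t})\le\varphi(e^t)$ for $t\ge0$.

(2) For $t=1-x\in[0,1)$, we have $\varphi(x)=\sum_{j\ge2}t^j/j\le\frac{t^2}{2(1-t)}\le\frac{t^2}{1-t^2}$. This rearranges to the claim. For $x\ge1$ both sides vanish.

(3) For $x\le1$ this is an equality. For $x\ge1$, use $\varphi''\le1$. $\square$

**Lemma 8.** *Let $\chi(x)=bx/(b+x)$. Then $\eta\,\chi(\Psi(u))\le12D$.*

*Proof.* Put $z=\zeta(f)$, $Z=\int z^2d\nu$ and $Y=\int(z-\bar z)^2d\nu$. By Lemma 7(1),
$$|z(y)-\zeta(Pp(x))|^2\le2\varphi(r(y))+2\varphi\Big(\frac{p(y)}{Pp(x)}\Big).$$
For fixed $x$, the integral of the left side against $P(x,dy)$ is at least the variance $P(z^2)(x)-(Pz(x))^2$. Integrating in $x$ and using Lemma 5 and (3.2), we obtain
$$\eta Y\le2R+2J.\tag{3.5}$$

The quantity $B$ of (2.4) equals $\int(f-1)^2d\nu$. Write $B=B_++B_-$, where the two parts come from $\{f>1\}$ and $\{f<1\}$. Cauchy–Schwarz and Lemma 7(2) give
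$$\Big(\int z\,d\nu\Big)^2\le\int\frac{z^2}{1+z^2}\,d\nu\int(1+z^2)\,d\nu\le B_-(b+Z).$$
Hence $Z\le Y+B_-(b+Z)/b$. Multiplying by $b/(b+Z)$ gives $\chi(Z)\le Y+B_-$.

By Lemma 7(3), (2.2) and (2.4),
$$\Psi\le Z+\tfrac12B_++\tfrac12B+3\epsilon.$$
The function $\chi$ is increasing and $1$-Lipschitz on $[0,\infty)$. Using (2.4) again,
$$\chi(\Psi)\le Y+\tfrac32B+3\epsilon\le Y+6\epsilon/\eta .$$
Now (3.5) and Lemma 6 give
$$\eta\chi(\Psi)\le2R+2J+6\epsilon\le12\epsilon+2J+\tfrac12\|g\|_X^2\le12D.\qquad\square$$

### 3.4 Proof of Theorem 1(b)

We may assume $\mathcal K<\infty$. Write $\Psi_n=\Psi(u^n)$. For $f=u^0/u^*$ we have $\langle(u^*)^2,f^2\rangle=1$, and so
$$\big\langle(u^*)^2,\ \varphi(f)+\tfrac12(f-1)^2\big\rangle=\tfrac12\mathcal K .$$
By (2.4) and the bounds $q^*\le\frac54\alpha$ and $\epsilon(u^0)\le\Lambda/4\le\alpha/16$,
$$\Psi_0\le\tfrac58\alpha\mathcal K+3\epsilon(u^0)\le\alpha y,\qquad y:=\tfrac58\mathcal K+\tfrac3{16}.$$

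Energy decay and Lemma 6 give
$$t_n\epsilon(u^n)\le\sum_{j<n}\tau_j\epsilon(u^j)\le\Psi_0.$$
This proves (1.4).

For (1.3), we may assume $\Psi_n>0$. The function $F(x)=\log x+x/b$ is concave, with $F'=1/\chi$. By Lemmas 6 and 8,
$$F(\Psi_{j+1})\le F(\Psi_j)+\frac{\Psi_{j+1}-\Psi_j}{\chi(\Psi_j)}\le F(\Psi_j)-\frac{\eta\tau_j}{12}\qquad(j<n).$$
Summing and using $b\ge\alpha$, we get $\Psi_n\le\alpha ye^y\,e^{-\eta t_n/12}$.

Finally, $\log y\le\frac35y-1+\log\frac53$. Hence $y+\log y\le\mathcal K-\frac7{10}+\log\frac53\le\mathcal K$. This proves (1.3). $\square$

## 4. Elements of arbitrary order

High-order schemes need not satisfy (MP). We transfer Theorem 1(a) from the continuous problem and combine it with a uniform local contraction.

### 4.1 Consistency

Let $T_h(\cdot,\cdot)$ be the discrete stiffness form. Partition the reference cell into sets whose volumes are the quadrature weights, and map this partition to each cell. For nodal data $v$, let $\bar v$ be the function equal to the corresponding nodal value on each piece. The quadrature of a product of nodal data is then the exact integral of the product of the barred functions. Also $\bar V\to V$ uniformly.

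Equivalence of norms on the reference cell, scaling and the Sobolev inequality give, uniformly in $h$ and $v\in X_h$,
$$T_h(v,v)\asymp\|\nabla v\|_{L^2}^2,\qquad\|\bar v\|_{L^6}\le C\|v\|_{H^1},\qquad\|\bar v-v\|_{L^2}\le Ch\|v\|_{H^1}.\tag{4.1}$$
For the first relation, note that the components of $\nabla v$ lie in the local polynomial space, on which the quadrature defines a norm. In particular, the discrete $X$-norm is uniformly equivalent to the $H^1$ norm.

Every element of $H_0^1$ is a strong limit of elements of $X_h$. The following statements concern sequences with $h\to0$.

**(C1)** *If $v_h\rightharpoonup v$ in $H_0^1$, then $\bar v_h\to v$ in $L^4$.*

This follows from (4.1), Rellich's theorem, and interpolation between $L^2$ and $L^6$.

**(C2)** *If $v_h\rightharpoonup v$ and $z_h\to z$ in $H^1_0$, then $T_h(z_h,v_h)\to\int\nabla z\cdot\nabla v$.*

By density and (4.1), it suffices to take for $z_h$ the interpolant of $z\in C_c^\infty(\Omega)$. On each cell, $\nabla z_h$ is a constant vector $c$ plus a uniform $O(h)$ error. The quadrature integrates $c\cdot\nabla v_h$ exactly, so the total quadrature error is $O(h)$.

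**(C3)** *If $v_h\rightharpoonup v$, then $\liminf T_h(v_h,v_h)\ge T(v)$, and hence $\liminf E_h(v_h)\ge E(v)$. If moreover $T_h(v_h,v_h)\to T(v)$, then $v_h\to v$ strongly.*

Take $z_h\to v$ strongly. By (C2), $T_h(v_h-z_h,v_h-z_h)=T_h(v_h,v_h)-T(v)+o(1)$. Now use (4.1) and (C1).

**(C4)** *If $\bar F_h\to F$ in $L^{4/3}$, then $G_hF_h\to GF$ in $H^1$.*

The functions $y_h=G_hF_h$ are bounded in $H^1$. By (C1) and (C2), they converge weakly to $GF$. Also $T_h(y_h,y_h)=\int\bar F_h\bar y_h-\alpha\int\bar y_h^2\to T(GF)$, so (C3) applies.

**Lemma 9.** *Let $\alpha>0$ be arbitrary. Suppose $u_h\in\mathcal M_h$, $u_h\rightharpoonup u$ in $H_0^1$, and $\tau_h\to\tau\in(0,1]$. Then $u\in\mathcal M$, $u_h^+\rightharpoonup u^+$, and*
$$\limsup\|u_h^+-u^+\|_{H^1}\le(1-\tau)\limsup\|u_h-u\|_{H^1}.$$

*Proof.* By (C1), $u\in\mathcal M$. By (C1), (C4) and the second formula in (2.1), $\gamma_h(u_h)\to\gamma(u)$. Then (C4) gives $G_h(q_hu_h)\to G(qu)$ strongly. Hence
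$$\tilde u_h-\tilde u=(1-\tau)(u_h-u)+o(1)\quad\text{in }H^1.$$
By (C1), the normalizing factors converge to $\|\tilde u\|\ge1$. $\square$

### 4.2 Proof of Theorem 2(a)

Choose any discrete minimizers $u_h^*$, with $\int u_h^*u^*\ge0$. Comparison with normalized strong approximations of $u^*$ gives $\limsup E_h(u_h^*)\le E(u^*)$. By (C1), (C3) and (GS), every weak limit point is $u^*$, and the energies converge. By (C3), the convergence is strong. The eigenvalue $\lambda_{0,h}$ of $A_{u_h^*}$ belonging to $u_h^*$ therefore tends to $\lambda_0$.

Let $\lambda_{1,h}$ be the minimum of the Rayleigh quotient of $A_{u_h^*}$ on
$$\mathcal T_h=\{v\in X_h:\langle v,u_h^*\rangle_h=0\}.$$
Along any sequence on which $\lambda_{1,h}$ is bounded, normalized minimizers of this quotient have a weak limit point $v$. By (C1), $\|v\|=1$ and $\langle v,u^*\rangle=0$, so $\langle A_{u^*}v,v\rangle\ge\lambda_1$. By (C1) and (C3), $\liminf\lambda_{1,h}\ge\lambda_1$.

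For small $h$, it follows that $\lambda_{0,h}<\lambda_{1,h}$ are the two lowest eigenvalues. Identity (2.2) then gives uniqueness up to sign. $\square$

### 4.3 Proof of Theorem 2(b)

*Step 1: local contraction.* We claim there is $\varrho>0$ such that, for small $h$, all $\tau\in[\tau_{\min},1]$ and all $u\in\mathcal M_h$,
$$\|u-u_h^*\|_X\le\varrho\quad\Longrightarrow\quad\|u^+-u_h^*\|_X\le e^{-\eta\tau}\|u-u_h^*\|_X.\tag{4.2}$$

Formula (1.1) defines $u\mapsto u^+$ for all $u\ne0$. By (4.1), it is built from multilinear maps that are bounded in the $X$-norm uniformly in $h$. Its denominators satisfy $\langle Gu,u\rangle\ge\|u\|^4/\|u\|_X^2$ and $\|u-\tau g\|\ge\|u\|$. So its second derivative is uniformly bounded on a ball of fixed radius about $u_h^*$.

Let $\mathcal H$ be the derivative of $g$ at $u_h^*$. Since $\langle g(u),u\rangle_h=0$ and $g(u_h^*)=0$, the operator $\mathcal H$ maps into $\mathcal T_h$. For $v,v'\in\mathcal T_h$,
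$$\langle\mathcal Hv,v'\rangle_X=\big\langle\big(A_{u_h^*}-\lambda_{0,h}+2\beta(u_h^*)^2\big)v,v'\big\rangle_h .$$
Thus $\mathcal H$ is $X$-self-adjoint on $\mathcal T_h$. By (2.3) and §4.2, its eigenvalues there are at least $\eta-o(1)$. We also have $V_{\max}+3\beta(u^*)^2\le4\Lambda\le\alpha$, and $(\bar u_h^*)^2\to(u^*)^2$ in $L^2$. So by (4.1) the eigenvalues are at most $1+o(1)$.

For $u\in\mathcal M_h$, write $e=u-u_h^*=v-\frac12\|e\|_h^2u_h^*$ with $v\in\mathcal T_h$. The derivative of the normalization at $u_h^*$ is the identity on $\mathcal T_h$. Hence
$$\|u^+-u_h^*\|_X\le\|v-\tau\mathcal Hv\|_X+C\|e\|_X^2\le(1-\eta\tau+o(1))\|e\|_X+C'\|e\|_X^2 .$$
Since $e^{-\eta\tau}-(1-\eta\tau)$ has a positive lower bound on $[\tau_{\min},1]$, (4.2) follows.

*Step 2: uniform entry time.* We claim there are $n_0,h_0$ such that, for $h\le h_0$, every orbit in the theorem enters the ball of (4.2) within $n_0$ steps.

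If not, there are $h_j\to0$ and orbits $(u_j^n)_n$ that stay outside that ball for $n\le j$. Pass to a diagonal subsequence on which $u_j^0\rightharpoonup u^0$ and, for each $n$, the $n$-th step size converges to some $\tau_n\in[\tau_{\min},1]$. By (C1) and (C3), $u^0\in\mathcal A_\Lambda$.

By Theorem 1(a), the continuous orbit $(u^n)$ with steps $\tau_n$ converges to $u^*$. By Lemma 9 and part (a),
$$\limsup_j\|u_j^n-u_{h_j}^*\|_{H^1}\le C(1-\tau_{\min})^n+\|u^n-u^*\|_{H^1}.$$
The right side tends to $0$ as $n\to\infty$, a contradiction.

*Step 3: conclusion.* By (4.1),
$$\|u^+\|_X\le\|u\|_X+\|GA_uu\|_X\le C(\|u\|_X+\|u\|_X^3).$$
So the first $n_0$ iterates are uniformly bounded. From then on (4.2) applies, and $t_{n_0}\le n_0$. $\square$

## 5. Proof of Theorem 3

We place a high, thin potential barrier at $x=0$. It creates a sign-changing energy well, and it dominates the initial dynamics. Running those dynamics backwards from the well produces a positive initial function.

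*Step 1: the initial function.* Let $\Gamma=G\delta_0$, so that $\langle\Gamma,v\rangle_X=v(0)$. It is a positive multiple of $\sinh(\sqrt\alpha(1-|x|))$. For $u\ne0$, let
$$\Xi(u)=\Gamma-\frac{(Gu)(0)}{\langle Gu,u\rangle}\,Gu .$$
This is the $X$-orthogonal projection of $\Gamma$ onto $\{v:\langle u,v\rangle=0\}$. Since $Gu\in H^2$ and $\Gamma\notin H^2$,
$$\Xi(u)(0)=\|\Xi(u)\|_X^2>0.\tag{5.1}$$
The vector field $\Xi$ is smooth away from the origin in $W^{1,\infty}\cap H_0^1$, and its local flow $S_s$ preserves $\mathcal M$. It is also bounded and Lipschitz in the $X$-norm on $X$-bounded subsets of $\mathcal M$.

For $0\le a<1$, define $\phi_a\in\mathcal M$ by
$$\phi_a(x)=a\sin\pi x\quad(x\le0),\qquad\phi_a(x)=\sqrt{2-a^2}\,\sin\pi x\quad(x\ge0).$$
On $(-1,0)$, both $\Gamma$ and $G\phi_0$ solve $v''=\alpha v$ with $v(-1)=0$. By (5.1), $\Xi(\phi_0)$ is a positive multiple of $\Gamma$ there. Hence, for some $x_1\in(0,1)$ and $c_1>0$,
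$$\Xi(\phi_0)\ge c_1(1-|x|)\ \text{ on }[-1,x_1],\qquad \phi_0\ge c_1(1-|x|)\ \text{ on }[x_1,1].$$

In $W^{1,\infty}\cap H^1_0$ we have $S_s\phi_0=\phi_0+s\,\Xi(\phi_0)+O(s^2)$. So, for a small fixed $\ell>0$, the function $S_\ell\phi_0$ is bounded below by a positive multiple of $1-|x|$. By continuous dependence in the same space, so is $S_\ell\phi_a$ for a small fixed $a>0$. Set
$$\phi=\phi_a,\qquad u^0=S_\ell\phi,\qquad y(s)=S_{\ell-s}\phi .$$
The curve $y$ is defined on some interval $[0,\ell']$ with $\ell'>\ell$. It satisfies $y'=-\Xi(y)$, $y(0)=u^0$ and $y(\ell)=\phi$. By (5.1), its value at $x=0$ is strictly decreasing in $s$ and vanishes exactly at $s=\ell$.

*Step 2: the potential.* For large $K$, let $\theta_K\ge0$ be smooth, of integral one, and supported in $[-K^{-2},K^{-2}]$. Put
$$V=\beta(2-\phi^2)+K\theta_K .$$
This potential is nonnegative and $C^1$. On $\mathcal M$, the energy equals, up to an additive constant,
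$$\mathcal E_K(u)=\mathcal E_0(u)+\frac K2\int\theta_Ku^2,\qquad\mathcal E_0(u)=\tfrac12\big(\|u'\|^2-\pi^2\big)+\tfrac\beta4\|u^2-\phi^2\|^2 .$$
We have $\mathcal E_0(\phi)=0$. If $u\in\mathcal M$ and $u(0)=0$, then $\|u'\|^2\ge\pi^2$. For such $u$, the inequality $\mathcal E_0(u)\le0$ forces $u^2=\phi^2$.

There is therefore $\epsilon_0>0$ such that, for all large $K$,
$$u\in\mathcal M,\quad\mathcal E_K(u)\le\epsilon_0\quad\Longrightarrow\quad|u(\pm\tfrac12)|>a/2.\tag{5.2}$$
Indeed, otherwise take counterexamples with $K\to\infty$ and $\epsilon_0\to0$. They are bounded in $H^1$, so a subsequence converges weakly and uniformly to some $u\in\mathcal M$. This limit has $u(0)=0$ and $\mathcal E_0(u)\le0$. Hence $|u(\pm\frac12)|\ge a$, a contradiction.

The estimate $|v(x)-v(0)|\le|x|^{1/2}\|v'\|$ gives, on bounded subsets of $\mathcal M$,
$$\|g(u)-Ku(0)\,\Xi(u)\|_X\le C,\qquad K\int\theta_Ku^2\le2Ku(0)^2+C/K.\tag{5.3}$$
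Here and in Step 3, constants are independent of $K$ and $\tau$.

*Step 3: the iterates reach the well.* Let $\tau\le K^{-2}$. Let $n_1\le\infty$ be the first index with $u^n(0)\le K^{-2/3}$. For large $K$ we have $n_1\ge1$. Put $\sigma_n=\tau Ku^n(0)$ and $s_n=\sum_{j<n}\sigma_j$.

Suppose $n<n_1$ and $u^n$ lies within distance $1$ of the curve $y$. Then $\tau K^{1/3}\le\sigma_n\le C/K$. By (5.3) and (1.2),
$$u^{n+1}=u^n-\sigma_n\Xi(u^n)+O(\tau+\sigma_n^2)=u^n-\sigma_n\Xi(u^n)+O(\sigma_nK^{-1/3}).\tag{5.4}$$
This is a perturbed Euler step for $y$. As long as $s_{n+1}\le\ell'$, the errors $e_n=\|u^n-y(s_n)\|_X$ satisfy
$$e_{n+1}\le(1+C\sigma_n)e_n+C\sigma_nK^{-1/3}.$$
The discrete Gronwall inequality gives $e_{n+1}\le CK^{-1/3}$.

For $n<n_1$, the bound on $e_n$ shows that $y(s_n)$ is at least $-CK^{-1/3}$ at $x=0$. Thus $s_{n+1}\le\ell+o(1)<\ell'$ as $K\to\infty$. By induction, the estimates hold up to index $n_1$. Since $\sigma_n\ge\tau K^{1/3}$ for $n<n_1$, this index is finite.

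At index $n_1$, the value of $y(s_{n_1})$ at $x=0$ is at most $CK^{-1/3}$. Hence $s_{n_1}\to\ell$ and $u^{n_1}\to\phi$ in $X$ as $K\to\infty$, uniformly in $\tau\le K^{-2}$. By (5.4),
$$0<(1-C\tau K)\,u^{n_1-1}(0)\le u^{n_1}(0)\le K^{-2/3}.$$
So (5.3) gives $\mathcal E_K(u^{n_1})\to0$. Fix $K$ so large that (5.2) holds and, for all $\tau\le K^{-2}$,
$$\mathcal E_K(u^{n_1})<\epsilon_0,\qquad u^{n_1}(-\tfrac12)<0<u^{n_1}(\tfrac12).\tag{5.5}$$

*Step 4: the iterates stay in the well.* On $\{u\in\mathcal M:E(u)\le E(u^0)+1\}$, both $u$ and $g(u)$ are bounded in $X$. The map $v\mapsto E(v/\|v\|)$ has bounded second derivative on $X$-bounded subsets of $\{\|v\|\ge1\}$. By (1.2), for $\tau\le1$,
$$E(u^+)\le E(u)-(\tau-C\tau^2)\|g\|_X^2,\qquad\|u^+-u\|_\infty\le C\tau .$$
Choose $\tau_*\le K^{-2}$ with $C\tau_*<a$. For $\tau\le\tau_*$ the energy is nonincreasing. By (5.2) and (5.5), $|u^n(\pm\frac12)|>a/2$ for all $n\ge n_1$. One step changes these values by less than $a$, so their signs never change. This proves the continuous statement with $c=a/2$.

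*Step 5: discretization.* In one dimension $\|\bar v\|_\infty\le\|v\|_\infty$, and by (4.1) the estimates of Step 4 hold uniformly in $h$ for a given admissible family. To use the same $\tau_*$ for every family, note that
$$\limsup_{h\to0}\ \sup_{0\ne v\in X_h}\frac{\|v\|_\infty^2}{T_h(v,v)}\le\sup_{0\ne v\in H^1_0}\frac{\|v\|_\infty^2}{T(v)}.$$
This follows from (C3) and the compact embedding of $H_0^1$ in $C(\overline\Omega)$. The constant $C$ in Step 4 depends on the discretization only through this embedding constant. We may therefore fix $C$ and $\tau_*$ so that Step 4 holds in every family for small $h$.

By (C1), (C3) and the same compact embedding, (5.2) also holds for the discrete energy, shifted by the same additive constant, when $h$ is small.

Now fix $\tau\le\tau_*$. The normalized interpolants $u_h^0$ converge to $u^0$ in $H^1$. By Lemma 9, $u_h^{n_1}\to u^{n_1}$ in $H^1$. Thus (5.5) holds for the discrete orbit when $h$ is small, and Step 4 applies. $\square$
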